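\documentclass{elsarticle}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{frontmatter}

\title{On the density of runs of large exponent: three letters are better than two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the maximum density of runs with exponent at least~$k$. For ordinary
runs it is conjectured that binary words are extremal. We prove that the
corresponding statement is false for every integer $k\ge 4$. The maximum
density is $\frac1k+\frac1{2k^2}+O(k^{-4})$ over two letters and
$\frac1k+\frac1{2k^2}+\frac5{12k^3}+O(k^{-4})$ over any larger alphabet. For
cubic runs over an arbitrary alphabet we lower the upper bound on the density
from $1/2$ to $4/9$.
\end{abstract}

\end{frontmatter}

\section{Introduction}

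Consider a word $w=w[1]\ldots w[n]$ of length $|w|=n$. We write $p(w)$ for its
{\it minimal period}, the least $p\ge1$ such that $w[i]=w[i+p]$ whenever both
letters exist. The number $|w|/p(w)$ is the {\it exponent} of~$w$. An
occurrence $r$ of a factor of exponent at least~2 is a {\it run}, or a maximal
repetition, if no extension of it in~$w$ keeps the period $p(r)$. The factors
of~$r$ of length $p(r)$ are its {\it cyclic roots}. For an integer $k\ge2$, a
{\it $k$-run} is a run of exponent at least~$k$, and $R_k(w)$ is the set of
$k$-runs of~$w$. The 3-runs are also called {\it cubic}. We put
$$
d(k)=\limsup_{n\to\infty}\,\max_{|w|=n}\frac{|R_k(w)|}{n},
$$
and define $d_q(k)$ in the same way for words over $q$ letters.

Kolpakov and Kucherov~\cite{KK} proved that the number of runs and the sum of
their exponents are $O(n)$. Bannai et al.~\cite{Runs} showed that a word has
fewer than $n$ runs. For binary words it is known that
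$0.9445<d_2(2)\le183/193$~\cite{Simpson,Holub}. The sum of exponents has
recently been bounded by $2.3n$, and by $2.2n$ for binary words~\cite{Cz}.

Less is known for larger exponents. Crochemore et al.~\cite{Cubic1,Cubic2}
obtained $0.41\le d(3)\le0.5$ and, with computer assistance, $d_2(3)\le0.48$.
For general~$k$ the best bound we know of is $d(k)\le1/(k-1)$~\cite{Runs}. For
$k\ge3$ all $k$-runs are primary in the sense of Kolpakov~\cite{Primary}. By
his theorem, only $O(n/\lambda)$ of them have period at least~$\lambda$, so the
density depends mostly on how runs of short period can be packed.

A basic question is whether the alphabet matters. For ordinary runs it has been
conjectured that the maximum is attained by binary words~\cite{FSS}, and the
best known constructions are binary. We show that for $k$-runs with $k\ge4$
this fails, even asymptotically. The reason can be seen in the word
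\begin{equation}
y_k=(a^kb^k)^{k-1}a^k\,(b^kc^k)^{k-1}b^k\,(c^ka^k)^{k-1}c^k .
\label{yk}
\end{equation}
In its powers, each $k$-run of period $2k$ shares $k$ letters with the next
one, and all letters belong to runs of period~1 and length exactly~$k$. Over two
letters these runs of period $2k$ would merge, and separating them wastes
letters. The main work is to prove that no other runs can make up for this
waste.

Our main result is Theorem~\ref{main}. It states that $d_3(k)>d_2(k)$ for all
$k\ge4$, and it determines the density over every alphabet up to $O(k^{-4})$.
We also prove $0.41025<d_3(3)\le d(3)\le4/9$. No computer search is used. The
following table shows our bounds for small~$k$.
\begin{center}
\begin{tabular}{c|ccc|c}
$k$ & $d_2(k)\le$ & $d_3(k)\ge$ & $d(k)\le$ & previous bound on $d(k)$\\ \hline
3 & 0.44445 & 0.41025 & 0.44445 & $1/2$\\
4 & 0.28788 & 0.28840 & 0.30000 & $1/3$\\
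5 & 0.22223 & 0.22361 & 0.22470 & $1/4$\\
6 & 0.18151 & 0.18262 & 0.18309 & $1/5$
\end{tabular}
\end{center}

\section{Auxiliary definitions and results}

A {\it block} of a word is a maximal factor formed by one repeated letter. The
boundary between two adjacent blocks is a {\it joint}. The $k$-runs of period~1
are the blocks of length at least~$k$.

A word is {\it unbordered} if none of its nonempty proper prefixes is also a
suffix. Given a linear order on the alphabet, a {\it Lyndon word} is a word
lexicographically smaller than all its nonempty proper suffixes. We use the
following standard facts~\cite{Lothaire}.
\begin{itemize}
\item A Lyndon word is unbordered and is smaller than its other cyclic shifts.
For each order, exactly one of the distinct cyclic roots of a run is a Lyndon
word.
\item A Lyndon word begins with its smallest letter, and its first block is a
longest block of this letter.
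\item Two runs with the same minimal period~$p$ which overlap in at least $p$
letters coincide.
\end{itemize}
An unbordered factor of $(a^ib^j)^m$ has length at most $i+j$. If its length is
at least~2, its first and last letters differ, so it has exactly two blocks.

\begin{lemma}
A joint is the center of at most one square $uu$ with $u$ unbordered.
\label{unique}
\end{lemma}

{\bf Proof.} If $uu$ and $vv$ have the same center and $|v|<|u|$, then $v$ is
both a prefix and a suffix of~$u$. \qed

\medskip
When this square exists at a joint~$g$, we write $u(g)=u$ and call the two
halves of the square the {\it left} and the {\it right copy} of $u(g)$. The
joint~$g$ is a {\it cut} for a given order if $u(g)$ is a Lyndon word for that
order. The idea of counting runs by the centers of Lyndon squares is due to
Crochemore et al.~\cite{Cubic1}, who call such positions handles.

\begin{lemma}
Let $g<g'$ be cuts for the same order. Then the right copy of $u(g)$ or the left
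copy of $u(g')$ lies between $g$ and~$g'$.
\label{spacing}
\end{lemma}

{\bf Proof.} Otherwise the factor $v$ between $g$ and $g'$ is a proper prefix of
$u(g)$ and a proper suffix of $u(g')$. Let $v'$ consist of the $|v|$ letters
following~$g'$. It is a prefix of $u(g')$, and $u(g')<v$, so $v'<v$. But $v'$ is
also a prefix of a cyclic shift of $u(g)$, so $v'\ge v$. \qed

\medskip
Given $k$ and a number $\rho$, the {\it cost} of a block of length~$\ell$ is
$\rho\ell$ if $\ell<k$, and $\rho\ell-1$ if $\ell\ge k$. To prove
$|R_k(w)|\le\rho|w|+O(1)$, it is enough to bound the number of $k$-runs of
period at least~2 by the total cost of the blocks plus a constant.

\section{Marked joints and segments}

In this section $k\ge4$ is fixed and $\beta=1/(k-2)$. A block is {\it standard}
if its length is~$k$. A $k$-run is {\it standard} if it has a cyclic root
$a^kb^k$ for some letters $a\ne b$.

Let $r$ be a nonstandard $k$-run of period $p\ge2$. Consider the squares $uu$
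in~$r$ such that $|u|=p$ and $u$ is a Lyndon word for some order. We {\it mark}
the center of such a square if the number $x$ of letters of~$r$ before it
satisfies
$$
p<x\le(k-1)p.
$$
There is one exception: if the prefix of~$r$ of length~$p$ has the form $a^kb^j$
with $j<k$, we use the range $p\le x<(k-1)p$ instead.

For every order, exactly $k-2$ of the joints marked by~$r$ are cuts. By
Lemma~\ref{unique}, different runs mark different joints. Hence, for every
order, the number of nonstandard $k$-runs of period at least~2 equals $\beta$
times the number of marked cuts.

\begin{lemma}
Let $g$ be marked, and let $u(g)$ be $a^kb^j$ or $b^ja^k$ with $j<k$. Then both
neighbors of the block $a^k$ adjacent to~$g$ have length~$j$.
\label{exact}
\end{lemma}

{\bf Proof.} One of these neighbors lies strictly inside the square and has
length~$j$. Suppose that the other one is longer, and let $r$ be the run
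marking~$g$.

If $u(g)=a^kb^j$, the square is a suffix of~$r$. Since $|r|\ge kp$, this forces
$x=(k-1)p$. Then $r$ begins with $a^kb^j$, and the exception excludes this value
of~$x$. If $u(g)=b^ja^k$, the square is a prefix of~$r$. Then $x=p$, and the
exception does not apply to~$r$. In both cases $g$ is not marked. \qed

\begin{corollary}
If $g$ is marked, then neither copy of $u(g)$ lies in a factor formed by
consecutive standard blocks over two letters.
\label{escape}
\end{corollary}

{\bf Proof.} Such a copy would have two blocks. The one adjacent to~$g$ has
length~$k$. The other has some length $j\le k$ and lies in a standard block
of~$w$. The case $j=k$ is impossible because standard runs mark nothing, and the
case $j<k$ contradicts Lemma~\ref{exact}. \qed

\medskip
Call a block {\it ordinary} if it is standard and has two neighbors formed by
the same letter. A {\it segment} is a sequence $B_0,\ldots,B_z$ of consecutive
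blocks, $z\ge1$, in which $B_1,\ldots,B_{z-1}$ are ordinary and $B_0,B_z$ are
not. The blocks of a segment alternate between two letters. We put
$\ell_i=|B_i|$ and give the number~$i$ to the joint between $B_{i-1}$ and~$B_i$.
Every joint of~$w$ belongs to exactly one segment. A segment is {\it inner} if
it contains neither the first nor the last block of~$w$.

The blocks met by a standard run form a segment. Indeed, all of them except the
first and the last are ordinary, and if one of these two were ordinary, the run
could be extended. A segment contains at most one standard run, whose length is
$\min(\ell_0,k)+(z-1)k+\min(\ell_z,k)\ge2k^2$. So such a segment satisfies
\begin{equation}
z\ge2k+1,\quad\mbox{or}\quad z=2k,\ \ell_0+\ell_z\ge k,\quad\mbox{or}\quad
z=2k-1,\ \ell_0,\ell_z\ge k.
\label{stdrun}
\end{equation}

Let $\mu(S)$ be the number of marked cuts in a segment~$S$, averaged over all
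orders of the alphabet.

\begin{lemma}
An inner segment $S$ has the following properties.
\begin{enumerate}
\item[(a)] $\mu(S)\le1$. If all marked joints of~$S$ have numbers of the same
parity, then $\mu(S)\le1/2$.
\item[(b)] If $B_0$ or $B_z$ is standard, these two bounds improve to $2/3$ and
$1/3$.
\item[(c)] If $z\ge4$, only the joints $1,2,z-1,z$ can be marked. Moreover,
joint~$2$ is not marked if $\ell_0\ge k$, and joint~$z-1$ is not marked if
$\ell_z\ge k$.
\item[(d)] If $z\ge2$ and $\ell_z=1<\ell_{z-2}$, then joint~$z$ is not marked.
\end{enumerate}
\label{segment}
\end{lemma}

{\bf Proof.} Let $a,b$ be the letters of~$S$.

(a) By Lemma~\ref{spacing} and Corollary~\ref{escape}, for each order there is
at most one marked cut in~$S$. A joint preceded by~$b$ and followed by~$a$ can
be a cut only if $a<b$, which holds for half of the orders.

(b) Let $B_0$ be standard; the other case is symmetric. As $B_0$ is not
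ordinary, it is preceded by a third letter~$c$. By Corollary~\ref{escape}, the
left copy of $u(g)$ contains~$c$ for every marked joint $g$ of~$S$. So $g$ can
be a cut only if the letter following it is the smallest of $a,b,c$. Each letter
is the smallest of the three for one third of the orders.

(c) Each of the excluded joints is the center of $(a^kb^k)^2$ or $(b^ka^k)^2$.
By Lemma~\ref{unique} it is not marked.

(d) Let $B_z=a$ and suppose that joint $g=z$ is marked. The word $u(g)$ is a
Lyndon word for some order and its first block is a single~$a$, so it does not
contain $aa$. Its left copy therefore contains exactly one letter of $B_{z-2}$.
Thus $u(g)=ab^k$, contrary to Lemma~\ref{exact}. \qed

\medskip
The {\it load} of a segment $S$ is $\beta\mu(S)$, increased by~1 if $S$ contains
a standard run. The sum of all loads is the number of $k$-runs of period at
least~2. The bound $\mu(S)\le1$ also holds, with the same proof, for the
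segments which are not inner. So these have total load at most~4.

We now share the cost of the blocks among the segments. Put
$$
\rho_k=\frac{2k+1+\beta}{2k^2+1},
$$
take any $\rho$ with $\rho_k\le\rho\le3/(3k-2)$, and let $\delta=k\rho-1$ be the
cost of a standard block. Then $0<\delta\le2\rho/3$, and
\begin{equation}
\rho\ge\frac\beta2,\quad 2\delta+\rho\ge\beta,\quad
2k\delta+\rho\ge1+\beta,\quad (2k-1)\delta+\rho\ge1+\frac\beta2 .
\label{ineq}
\end{equation}
It suffices to check (\ref{ineq}) for $\rho=\rho_k$. The first inequality
follows from $\rho_k>1/k$. The third is an equality. It gives
$\delta<(1+\beta)/(2k)<\beta/2$, and hence the fourth. For $k=4$ we have
$\rho_4=19/66$ and $\delta=10/66$, so the second holds. For $k\ge5$ we even have
\begin{equation}
\delta+\rho\ge\beta,
\label{crit}
\end{equation}
since for $\rho=\rho_k$ this inequality reduces to $k^2\ge5k$.

The blocks make the following payments.
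\begin{enumerate}
\item Every block pays $\delta$ to the segment containing the joint on its left.
\item A nonstandard block pays $\rho-\delta$ to the segment which begins with
it. If its length is at least~2, it also pays another $\delta$ to the segment
which ends with it.
\item A block of length $k-1$ pays a further $\delta$ to each of these two
segments.
\end{enumerate}
No block pays more than its cost. Indeed, a standard block pays at most~$\delta$
and a block of length~1 at most~$\rho$. A block of length $k-1\ge3$ pays at most
$\rho+3\delta\le3\rho$. Any other block pays at most $\rho+\delta$, while its
cost is at least $\min(2\rho,\rho+\delta)=\rho+\delta$.

The total received by a segment is its {\it budget}. It is always at least
$z\delta$. If both $B_0$ and $B_z$ are nonstandard, it equals
\begin{equation}
\rho+\bigl(z-1+[\ell_z\ge2]+[\ell_0=k-1]+[\ell_z=k-1]\bigr)\delta,
\label{budget}
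\end{equation}
where $[\,\cdot\,]$ is 1 if the condition holds and 0 otherwise. We call a
segment {\it critical} if $z=2$ and $\ell_0=\ell_2=1$.

\begin{lemma}
Let $S$ be an inner segment in which $B_0$ and $B_z$ are nonstandard. If $S$ is
not critical, or if (\ref{crit}) holds, then the load of~$S$ is at most its
budget.
\label{nonstd}
\end{lemma}

{\bf Proof.} We use Lemma~\ref{segment} together with (\ref{ineq}) and
(\ref{budget}).

Case I. Let $S$ contain no standard run. If $z=1$, or if $z=2$ and
$\ell_2=1<\ell_0$, then only joint~1 can be marked, so the load is at most
$\beta/2\le\rho$. In the remaining cases the load is at most~$\beta$. The budget
is $\delta+\rho$ if $S$ is critical, and at least $2\delta+\rho$ otherwise.

Case II. Let $S$ contain a standard run. Its load is at most $1+\beta$. The
budget is at least $2k\delta+\rho\ge1+\beta$ if $z\ge2k+1$. The same holds if
$z=2k$ and either $\ell_z\ge2$ or $\ell_0=k-1$. By (\ref{stdrun}), two subcases
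remain.

Subcase II.1. Let $z=2k$, $\ell_z=1$ and $\ell_0>k$. By parts (c) and (d), only
the joints $1$ and $2k-1$ can be marked.

Subcase II.2. Let $z=2k-1$ and $\ell_0,\ell_z>k$. By part (c), again only the
joints $1$ and $2k-1$ can be marked.

In both subcases the load is at most $1+\beta/2$ by part (a), and the budget is
$(2k-1)\delta+\rho$. \qed

\begin{lemma}
Suppose that $\delta\ge\beta/3$ and $(2k-1)\delta\ge1+\beta/3$. Let $S$ be an
inner segment in which $B_0$ or $B_z$ is standard. Then the load of~$S$ is at
most its budget.
\label{std}
\end{lemma}

{\bf Proof.} We use Lemma~\ref{segment}(b) to bound the load by $z\delta$. If
$S$ contains no standard run, the load is at most $\beta/3$ for $z=1$ and at
most $2\beta/3$ for $z\ge2$. Let $S$ contain a standard run. If $z\ge2k$, the
load is at most $1+2\beta/3\le2k\delta$. If $z=2k-1$, then by (\ref{stdrun}) and
Lemma~\ref{segment}(c) only the joints $1$ and $2k-1$ can be marked. So the load
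is at most $1+\beta/3$. \qed

\section{Main results}

We begin with binary words. In such a word every standard block, except possibly
the first and the last block of the word, is ordinary. So the segments of
Lemma~\ref{std} do not occur.

\begin{theorem}
For every $k\ge4$,
$$
d_2(k)\le\rho_k=\frac{2k+1+\frac1{k-2}}{2k^2+1}.
$$
\label{binary}
\end{theorem}

{\bf Proof.} Take $\rho=\rho_k$. For $k\ge5$ inequality (\ref{crit}) holds, so
Lemma~\ref{nonstd} covers all inner segments and the theorem follows.

Let $k=4$, and multiply all loads and budgets by~66. Then $\rho$, $\delta$,
$\beta$ and~1 become 19, 10, 33 and~66. A critical segment has budget~29. Its
load exceeds the budget only if both its joints are marked, and the deficit is
then at most~4.

Consider a maximal chain $ba^4ba^4\cdots ba^4b$ of consecutive critical
segments. The second joint of such a segment is the center of $(ba^4)^2$
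whenever the segment is followed by~$a^4$. All these squares lie in one run,
which marks at most two of their centers. So the deficit of the chain is at
most~8 if the chain is followed by~$a^4$, and at most~12 otherwise.

With at most one exception, each chain is followed by an inner segment~$S$. This
segment is not critical and has $\ell_0=1$. We show that its surplus, the budget
minus the load, covers the deficit of the chain.

Case I. Let $\ell_1<4$. Then $z=1$, and the only joint of~$S$ is the center of
$(a^{\ell_1}b)^2$. This square is preceded by~$a$, so it is a prefix of its run.
The exception in the marking rule does not apply to this run, so the joint is
not marked. The surplus is at least~19.

Case II. Let $\ell_1>4$. Then $z=1$, the budget is~29, and the load is at most
$33/2$. The surplus exceeds~8.

Case III. Let $\ell_1=4$. Then $z\ge2$ and $\ell_2\ge2$. Joint~1 is the center
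of $(a^4b)^2$, so it is not marked by Lemma~\ref{exact}. By (\ref{budget}), the
budget is congruent to~9 modulo~10.

Subcase III.1. Let $S$ contain no standard run. The load is at most~33, so a
budget of 49 or more suffices. Otherwise the budget is~39, and either $z=2$, or
$z=3$ and $\ell_3=1$. By Lemma~\ref{segment}(d) only joint~2 can be marked, so
the load is at most $33/2$.

Subcase III.2. Let $S$ contain a standard run. The load is at most~99, so a
budget of 109 or more suffices. Otherwise, by (\ref{stdrun}) and (\ref{budget}),
the budget is~99, and either $z=9$ and $\ell_9=1$, or $z=8$ and $\ell_8>4$. By
Lemma~\ref{segment}(c),(d) only the joints 2 and~8 can be marked, so the load is
at most $66+33/2$.

Thus the surplus is at least~8 in Case~III. Different chains are followed by
different segments. Hence the total load is at most the total cost plus a
constant. \qed

\begin{theorem}
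We have $d(4)\le3/10$, and for every $k\ge5$,
$$
d(k)\le\frac2{2k-1}+\frac1{3k(k-2)(2k-1)}.
$$
\label{general}
\end{theorem}

{\bf Proof.} Let $\rho$ be the stated bound. We check that Lemmas~\ref{nonstd}
and~\ref{std} cover all inner segments.

For $k=4$ we have $\rho=3/(3k-2)>\rho_4$, $\delta=1/5$ and $\beta=1/2$. So
(\ref{crit}) and the conditions of Lemma~\ref{std} hold.

For $k\ge5$, clearing denominators shows that
\begin{equation}
\rho_k\le\frac2{2k-1}.
\label{compare}
\end{equation}
Hence $\rho\ge\rho_k$, and (\ref{crit}) holds. Further,
$\delta=(1+\beta/3)/(2k-1)$. This gives $\beta/3\le\delta\le2/(3k)<2\rho/3$, and
the last inequality gives $\rho\le3/(3k-2)$. \qed

\medskip
For cubic runs, short blocks are too cheap for the payments above. We count all
runs with a two-block root directly instead.

\begin{theorem}
Every word $w$ satisfies $|R_3(w)|\le\frac49|w|+1$.
\label{cubic}
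\end{theorem}

{\bf Proof.} Fix an order and take $\rho=4/9$. The cost of a block is $1/3$ plus
an {\it excess}. The excess is $1/9$, $5/9$ and~$0$ for the lengths 1, 2 and~3,
and at least $4/9$ for longer blocks.

Call a cubic run {\it simple} if it has a cyclic root $a^ib^j$ with $i,j\ge1$.
Its {\it body} consists of the blocks of~$w$ which it meets in a full $a^i$ or a
full~$b^j$. Its {\it core} is the body without the first and the last block. The
blocks of the core have exactly the lengths $i$ and~$j$.

The body has at least five blocks. If it has exactly five, we call the run
{\it deficient}. Let $e$ be the length of the second and fourth blocks of such a
body. Since the run is cubic, it also contains the block on each side of the
body. These two blocks are shorter than~$e$ and have total length at least~$e$.
In particular $e\ge2$, and the whole body lies in the run.

Cores of different simple runs are disjoint. Indeed, let a block $a^i$ lie in
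the cores of runs with roots $a^ib^j$ and $a^ib^{j'}$. One of its neighbors lies
in the first core and in the second body, so $j\ge j'$. By symmetry $j=j'$, and
the runs coincide.

Next, the total excess is at least $1/3$ for each deficient run. If $e\ne3$, the
run takes half the excess of the first and of the last block of its core, which
gives at least $4/9$. If $e=3$, it takes half the excess of the two blocks
adjacent to its body, which gives at least $(1/9+5/9)/2=1/3$. In both cases the
block two places to the right of the left donor is in the core, and so is the
block two places to the left of the right donor. As cores are disjoint, no block
is used more than twice.

Choose one cut for each nonsimple cubic run of period at least~2. The Lyndon
roots at these cuts have at least three blocks, so they are not factors of
simple runs. By Lemma~\ref{unique}, the chosen cuts are distinct and none of
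them separates two blocks of a core.

The chosen cuts divide~$w$ into pieces. Let a piece $I$ consist of blocks
$B_1,\ldots,B_N$ and contain $m$ cores, of which $h$ belong to deficient runs.
Then $N+h\ge4m$. We claim that if $I$ lies between two chosen cuts $g$ and $g'$,
then
\begin{equation}
N+h\ge3m+3.
\label{piece}
\end{equation}
Summing over all pieces then shows that the number of cubic runs of period at
least~2 is at most the total cost plus~1, as required.

By Lemma~\ref{spacing}, $I$ contains a copy of $u(g)$ or of $u(g')$. So $N\ge3$,
and $I$ is not contained in a simple run. In particular (\ref{piece}) holds for
$m=0$. It also holds for $m\ge3$. For the other two cases, let $B_0$ and
$B_{N+1}$ be the blocks adjacent to~$I$. The letter $a$ of $B_1$ is smaller than
the letter $b$ of~$B_2$, and the letter of $B_{N+1}$ is smaller than that
of~$B_N$.

Case I. Let $m=1$ and $N+h\le5$. If $h=1$, or if $I$ is the core itself, then
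$I$ is contained in the run, which is impossible. So $N=5$, the core has four
blocks, and the letters of $B_1,\ldots,B_5$ are $a,b,a,b,a$. If the core is
$B_2\cdots B_5$, then $B_6$ has the letter $b>a$, which is impossible. So the
core is $B_1\cdots B_4$. The word $u(g')$ begins with a letter smaller than~$a$,
so it does not occur in~$I$. Therefore the right copy of $u(g)$ lies in~$I$. It
ends with the letter $b$ of~$B_0$, so it lies in the core, a contradiction.

Case II. Let $m=2$ and $N+h=8$. Then $I$ consists of two adjacent cores of the
least possible sizes. The two bodies share two blocks, so $B_0,\ldots,B_{N+1}$
alternate between $b$ and~$a$. Since $B_{N+1}$ has the smaller letter, $N$ is
even. So $h=0$ or $h=2$.

If $h=2$, then $B_3B_4$ is a cyclic root of both runs, and they coincide. If
$h=0$, then $I=(a^ib^j)^2(a^{i'}b^{j'})^2$ with $(i,j)\ne(i',j')$. The block
$B_5$ lies in the first body and $B_4$ in the second, so $i'\ge i$ and $j'\le j$.
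The right copy of $u(g)$ ends with~$b$ and is not contained in the first core,
so it reaches~$B_6$. Its suffix starting with $B_5$ is then smaller than $u(g)$,
a contradiction. \qed

\medskip
We turn to lower bounds.

\begin{theorem}
For every $k\ge3$,
$$
d_2(k)\ge\frac1k+\frac1{2k^2+3},\qquad
d_3(k)\ge\frac{6k^3+7k+1}{6k^4-3k^3+6k^2-2k}.
$$
Moreover, $d_3(3)>0.41025$.
\label{lower}
\end{theorem}

{\bf Proof.} Let $y$ be either $a^kb^k$ or the word $y_k$ of~(\ref{yk}). Neither
is a proper power; for $y_k$ this is because $ab^kc$ occurs in it only once.
Consider large powers of
$$
v=(ay^k)^ky,\qquad |v|=(k^2+1)|y|+k.
$$
Apart from the last copy of~$v$, they contain the following distinct $k$-runs.
\begin{enumerate}
\item Each copy of~$y$ gives $\gamma$ runs of period less than~$|y|$. For
$y=a^kb^k$ these are its $\gamma=2$ blocks. For $y=y_k$ we have $\gamma=6k$.
Indeed, there are $6k-3$ blocks, and since $y$ is followed by~$a^k$, there are
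also the runs containing $(a^kb^k)^k$, $(b^kc^k)^k$ and $(c^ka^k)^k$.
\item Each copy of $ay^k$ gives a run of period~$|y|$. These runs are distinct,
because none of them contains $a^{k+1}$.
\item Each copy of~$v$ gives a run with the cyclic root $ay^k$, which contains
$a^{k+1}$ exactly once. These runs are distinct, because none of them contains
$y^{k+1}$.
\end{enumerate}
So the density of $k$-runs is at least $(\gamma(k^2+1)+k+1)/|v|$. Substituting
$|y|=2k$ and $|y|=6k^2-3k$ gives the first two bounds.

For the last bound we use a morphic image of the Fibonacci word, a device
applied to cubic runs in~\cite{Cubic2}. Put $f_0=ay_3$, $f_1=y_3$ and
$f_{i+1}=f_if_{i-1}$, and let $F$ be the limit of the words $f_i$. We have
$|f_1|=45$ and $|f_0|=46$.

The words $f_if_{i-1}$ and $f_{i-1}f_i$ are different. Let $t_i$ be the total
length of their longest common prefix and longest common suffix. Then
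$t_1=3+45$ and $t_{i+1}=t_i+|f_i|$, whence $t_i=|f_{i+1}|-43>|f_i|$. So every
occurrence of $f_if_{i-1}f_if_if_{i-1}f_i$ gives a maximal factor with period
$|f_i|$ and length exactly $2|f_i|+t_i$, which is a cubic run. These runs differ
in length or in position, and they are longer than the 18 runs given by each
copy of~$y_3$.

Let $\varphi=(1+\sqrt5)/2$, and measure frequencies per factor of the
factorization of~$F$ into $f_1$ and~$f_0$. In the factorization of~$F$ into
$f_i$ and $f_{i-1}$, these two words have frequencies $\varphi^{-i}$ and
$\varphi^{-i-1}$. Consecutive factors $f_{i-1}$ are separated by one or two
factors~$f_i$. So the occurrences above have frequency at least
$\varphi^{-i}-\varphi^{-i-1}$. Summing over $i\ge1$ gives
$$
d_3(3)\ge\frac{18+\varphi^{-1}}{45+\varphi^{-2}}>0.41025. \qquad\qed
$$

\begin{theorem}
For every $k\ge4$ we have $d_3(k)>d_2(k)$. Moreover, as $k\to\infty$,
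$$
d_2(k)=\frac1k+\frac1{2k^2}+O(k^{-4}),\qquad
d_q(k)=\frac1k+\frac1{2k^2}+\frac5{12k^3}+O(k^{-4})
$$
uniformly in $q\ge3$. The second formula also holds for $d(k)$.
\label{main}
\end{theorem}

{\bf Proof.} For $k=4$, Theorems~\ref{binary} and~\ref{lower} give
$$
d_2(4)\le\frac{19}{66}<\frac{413}{1432}\le d_3(4).
$$
In general, the ternary bound of Theorem~\ref{lower} equals
\begin{equation}
\frac2{2k-1}+\frac{2k^2-k-1}{(2k-1)(6k^4-3k^3+6k^2-2k)}.
\label{gap}
\end{equation}
For $k\ge5$ it exceeds $\rho_k\ge d_2(k)$ by (\ref{compare}).

Both (\ref{gap}) and the bound of Theorem~\ref{general} are
$\frac2{2k-1}+\frac1{6k^3}+O(k^{-4})$. Since
$\frac2{2k-1}=\frac1k+\frac1{2k^2}+\frac1{4k^3}+O(k^{-4})$ and
$d_3(k)\le d_q(k)\le d(k)$, the second formula follows. The first follows from
$$
\frac1{2k^2+3}\le d_2(k)-\frac1k\le\rho_k-\frac1k=\frac{k+2\beta}{k(2k^2+1)}.
\qquad\qed
$$

Thus, for each $k\ge4$ and all sufficiently large~$n$, every word of length~$n$
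with the largest possible number of $k$-runs contains at least three different
letters.

\section{Conclusion}

We have shown that the maximum density of $k$-runs depends on the alphabet for
every $k\ge4$, and that for large~$k$ the dependence first appears in the term
of order $k^{-3}$. We have not found the exact value of $d(k)$ for any~$k$, and
we do not know whether further letters increase the density again.

We have also not settled whether binary words are extremal for $k=2$ and $k=3$.
For $k=3$, the Fibonacci construction above gives $0.41022\ldots$ when $y_3$ is
replaced by $a^3b^3$, so the third letter helps at least within this family. For
$k=2$, Theorem~\ref{main} shows that a proof that binary words are extremal must
use properties specific to small exponents.

\end{document}
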